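# Domain-Aware Multiparty Sessions without a Central Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which recursive multiparty protocols can be run by their domains alone, with one medium per domain and no central orchestrator. Mediums may have unbounded memory and may attach arbitrary data to messages. They either send no messages of their own, or send them freely along an accessibility order. In both settings we prove that a protocol is implementable exactly when it is *noninterferent*: no choice affects the behavior of a domain that cannot have heard of it.

We then show that this property is decidable, for unbounded channels and possibly non-terminating protocols, and in polynomial time for every fixed number of domains. No finite-state projection can achieve this: implementations may need messages of linear size, and the problem contains the equivalence problem for deterministic multitape automata. The key step shows that if no choice changes which behaviors are possible, then no choice changes their probabilities. This turns implementability into an identity between rational series.

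## 1 Introduction

This paper determines when a multiparty protocol can be carried out by its domains on their own, and shows that the question is decidable.

Caires, Pérez, Pfenning and Toninho [5] place the participants of a session in *domains* related by an accessibility relation. They analyze a global type through its *medium* [4], a single process that relays every interaction. Their global types are finite and must be projectable by merging, and the medium must be connected to every domain. They close by asking how accessibility relates to information flow.

Behind these restrictions lies a basic problem of multiparty session types [15]: a participant whose behavior depends on a choice must learn of that choice. Complete projection [16, 17] solves this problem when messages carry exactly what the global type prescribes. A compiler can do more, because it can attach its own data to messages. Consider two protocols, with each participant in its own domain:

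$$G_1=\mathtt{cl}\to\mathtt{mw}\,\{\ \mathit{fast}.\,\mathtt{mw}\to\mathtt{serv}\{\mathit{req}.\,\mathtt{serv}\to\mathtt{cl}\{\mathit{quote}\}\},\ \ \mathit{exact}.\,\mathtt{mw}\to\mathtt{serv}\{\mathit{req}.\,\mathtt{serv}\to\mathtt{cl}\{\mathit{invoice}\}\}\ \}$$

$$G_2=\mathtt{cl}\to\mathtt{mw}\,\{\ \mathit{fast}.\,\mathtt{serv}\to\mathtt{log}\{\mathit{idle}\},\ \ \mathit{exact}.\,\mathtt{serv}\to\mathtt{log}\{\mathit{busy}\}\ \}$$

Complete projection rejects both. Yet $G_1$ only needs one extra bit on the request. No extra data can repair $G_2$, which demands a flow from the client to the server that no message carries. It can be run only if the architecture permits that flow.

With recursion, the data needed can grow without bound, so one cannot search for an implementation. To our knowledge, no decision procedure was known for protocols with unbounded channels.

**Contributions.**

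1. A model of decentralized mediums with arbitrary memory and data (§2). It covers domain-aware global types with tail recursion, and asynchronous global types with sender-driven choice.
2. An exact characterization (§3): a protocol is implementable if and only if it is noninterferent. This answers the question of [5] on information flow at the level of protocols.
3. A decision procedure (§4), polynomial for each fixed number of domains, and lower bounds showing that both multitape equivalence and linear-size data are unavoidable.

Related work is discussed in §5 and open questions in §6. Appendix A contains three deferred proofs.

## 2 Process Model

Fix a set $D$ of $k$ domains. An *interaction* is a triple $a=(p\to q:\ell)$ of a sender, a receiver and a label. We allow $p=q$, and then call $a$ *local*. Whenever an interaction $a$ is under discussion, $p$ and $q$ denote its sender and receiver.

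**Definition 2.1 (Protocols).** A *protocol* $G$ is a finite graph whose edges are labeled by interactions, with all states reachable from an initial state $s_0$. The edges leaving a state $s$ carry distinct interactions, the *options* of $s$. All options of $s$ have the same sender, the *owner* of $s$. We write $s\cdot a$ for the target of option $a$. A state without options is *final*.

**Global types as protocols.** Extend the global types of [5] with guarded tail recursion, and give each participant a home domain.

- A choice between two participants becomes a state whose options go from the sender's current domain to the receiver's.
- The type "$\mathtt p$ moves $\tilde{\mathtt q}$ to $\omega$ for $G';G''$" becomes a sequence: the announcements from $\mathtt p$ to $\tilde{\mathtt q}$, one interaction into $\omega$ per migrating participant, $G'$ with these participants at $\omega$, the interactions that take them back, and $G''$.

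Payloads are opaque, and we do not treat delegation. A single domain gives the central medium. One domain per participant, without migration, gives ordinary multiparty sessions.

**Histories.** An interaction $a$ has a *send* event $!a$ at $p$ and, unless it is local, a *receive* event $?a$ at $q$. A *history* $H=(H_d)_{d\in D}$ gives a finite word of events for each domain, its *tape*. Concatenation and the prefix order $\le$ are componentwise.

We write $H{\restriction}U$ for $H$ with all tapes outside $U$ emptied, and say that $H$ is *supported in* $U$ if $H=H{\restriction}U$. A history is *closed* if, for all $p\ne q$, it has no more receives than sends from $p$ to $q$. A path $\rho$ yields the history $h(\rho)$ of all its events, and $\rho$ *covers* $H$ if $H\le h(\rho)$.

**Definition 2.2 (Behaviors).** $L(s)$ is the set of closed histories covered by a finite path from $s$. For $B\subseteq D$, $L(s,B)$ consists of those members of $L(s)$ whose tapes in $B$ are empty.

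This is the usual asynchronous semantics. Say that $H$ *agrees with* $a$, with *residual* $H/a$, in three mutually exclusive cases:

- (i) $H=h(a)\cdot(H/a)$;
- (ii) $q\neq p$, $H_q=\varepsilon$ and $H={!a}\cdot(H/a)$;
- (iii) $H_p=H_q=\varepsilon$ and $H/a=H$.

**Lemma 2.3 (First Step).** Let $a$ be an option of $s$.

1. $H$ is closed and covered by a path from $s$ beginning with $a$ iff $H$ agrees with $a$ and $H/a\in L(s\cdot a)$.
2. If $H_p$ begins with $!a$, every path from $s$ that covers $H$ begins with $a$.
3. If $\pi$ leads from $s$ to $t$, then $h(\pi)H\in L(s)$ iff $H\in L(t)$.

*Proof.* In cases (i)–(iii), $H$ is closed iff $H/a$ is, and $H\le h(a)h(\rho)$ iff $H/a\le h(\rho)$. The only other prefixes of $h(a)h(\rho)$ contain $?a$ but nothing at $p$, and are not closed. This gives 1. Item 2 holds because all options have sender $p$. Item 3 follows by iterating case (i). ∎

**Architectures and networks.** An *architecture* is a relation $\prec$ on $D$ that says where mediums may send messages of their own. Let $\sqsubseteq$ be its reflexive transitive closure, and put ${\uparrow}p=\{d:p\sqsubseteq d\}$ and ${\downarrow}p=\{d:d\sqsubseteq p\}$. We consider two kinds of architecture.

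- *Bare:* $\prec$ is empty. Only the messages of $G$ cross domains, so any accessibility relation respected by $G$ is respected by its implementation.
- *Ordered:* $\prec$ is acyclic, and $p\sqsubseteq q$ for every interaction of $G$. This is the setting of a partially ordered security policy.

A *network* has one *medium* per domain: a transition system with an initial state, possibly infinite and nondeterministic. There is an unbounded FIFO channel for protocol messages between each ordered pair of distinct domains. There is also a FIFO *side channel* from $p$ to $q$ whenever $p\prec q$.

A step of a medium is an internal step, a local event, a send or receive event with an arbitrary datum attached, or a send or receive on a side channel. A receive consumes the head of a channel, and is possible only if the head matches. An *execution* is a finite sequence of steps. Its history records the events and forgets the rest.

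**Definition 2.4 (Implementation).** A network *implements* $G$ if it satisfies:

- *Safety:* the history of every execution lies in $L(s_0)$.
- *Fidelity:* if a finite path $\rho$ from $s_0$ covers the history of an execution, then that execution extends to one with history $h(\rho)$.

Fidelity says that mediums never take a choice away from the participants. Together with safety, it excludes deadlock. An implementation by deterministic communicating automata, as in [16], is the special case of a bare architecture with no attached data.

## 3 Implementability via Noninterference

For an option $a$ of $s$, put

$$\mathit{Rest}(s,a)=L(s\cdot a,\ {\uparrow}p\cup\{q\}).$$

This is what can happen after the choice $a$ without anybody hearing of it. By Lemma 2.3, $L(s,{\uparrow}p)$ is the union of these sets over all options.

**Definition 3.1 (Noninterference).** $G$ is *noninterferent* if $\mathit{Rest}(s,a)=\mathit{Rest}(s,b)$ for every state $s$ and all options $a,b$ of $s$.

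**Discussion and Examples.** In the bare architecture, both sets for the first choice of $G_1$ contain only the empty history, so $G_1$ is noninterferent. For $G_2$, one set contains the sending of *idle* and the other does not. In an ordered architecture, $G_2$ is noninterferent exactly when $\mathtt{cl}\sqsubseteq\mathtt{serv}$. With a single domain every protocol is noninterferent, which is why a central medium always works.

**Technical Results.** We first express noninterference in terms of whole runs.

Call a history *causal* if it arises from a sequence of events in which each receive matches the oldest pending send on its channel. Its *causal order* is generated by the order on each tape and by the matching. The *view* of an event is the prefix formed by that event and its causal predecessors. Members of $L(s)$ are causal, and their views lie in $L(s)$.

**Lemma 3.2 (Gluing).** Let $G$ be noninterferent in the bare architecture. A causal history lies in $L(s)$ if all its views do.

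The proof is in Appendix A.1. The next two lemmas concern ordered architectures. The first is noninterference in the style of Goguen and Meseguer [12]: what a downward closed set of domains can do next depends only on its own past.

**Lemma 3.3 (Locality).** Let $G$ be noninterferent in an ordered architecture, let $U$ be downward closed, and let $\pi$ lead from $s$ to $t$. For $K$ supported in $U$,

$$(h(\pi){\restriction}U)\,K\in L(s)\iff K\in L(t).$$

*Proof.* It suffices to treat one interaction $a$. If $p\in U$, apply Lemma 2.3, in case (i) if $q\in U$ and case (ii) otherwise. If $p\notin U$, then ${\uparrow}p$ contains $q$ and is disjoint from $U$. So $h(a){\restriction}U$ is empty, and the claim follows from $L(s,{\uparrow}p)=\mathit{Rest}(s,a)$. ∎

A *random run* from $s$ chooses options uniformly, forever or until it reaches a final state. We generate it as follows. Each domain receives an infinite sequence of independent, uniformly random linear orders on the interactions of $G$, its *rankings*. At its $j$-th turn as owner, a domain takes the option that comes first in its $j$-th ranking. We extend $h$ to infinite runs, allowing infinite tapes.

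**Lemma 3.4 (Coupling).** Let $G$ be noninterferent in an ordered architecture. Let $U$ be downward closed, and suppose $L(s,D\setminus U)=L(s',D\setminus U)$. Let $\rho,\rho'$ be random runs from $s,s'$ that share the rankings of $U$ and have independent rankings elsewhere. Then $h(\rho){\restriction}U=h(\rho'){\restriction}U$ almost surely.

The proof is in Appendix A.2.

**Theorem 3.5 (Characterization).** In a bare or ordered architecture, $G$ is implementable if and only if it is noninterferent. In that case it has an implementation whose steps are computable.

*Proof.* **Necessity.** Let $\pi$ lead from $s_0$ to a state $s$ with owner $p$ and options $a,b$. Let $K\in\mathit{Rest}(s,a)$ be covered by a path $\rho$ from $s\cdot a$. Call the domains outside ${\uparrow}p$ *low*. No side channel leads from ${\uparrow}p$ to a low domain.

We first build two executions that the low domains cannot distinguish. By fidelity, reach the history $h(\pi)$, extend it to $h(\pi a)$, and cut just before the new event $!a$. This gives an execution $E$ with history $h(\pi)$, empty protocol channels, and a step $!a$ enabled.

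By fidelity again, $E$ has a continuation $F$ whose only event is a final $!b$. Let $F^\circ$ consist of the low steps of $F$. Then

$$E_a=E\cdot{!a}\cdot F^\circ\qquad\text{and}\qquad E_b=E\cdot F$$

are both executions. They leave the low mediums, and the channels between low domains, in the same state.

Extend $E_a$ by steps $X$ to the history $h(\pi a\rho)$. Let $X^\circ$ consist of the steps of $X$ that are events of $K$ or causally precede one, where side messages also count for causality. Every step of $X^\circ$ is low and receives nothing from ${\uparrow}p$:

- In the ordered case, no message at all goes from ${\uparrow}p$ to a low domain.
- In the bare case, $h(\pi)K$ is a closed prefix of $h(\pi a\rho)$. So $X^\circ$ consists of the events of $K$ and internal steps of the same domains.

Hence $E_bX^\circ$ is an execution. Its history is $h(\pi)\cdot{!b}\cdot K'$, where $K'\ge K$ is closed and empty on ${\uparrow}p$. By safety and Lemma 2.3, ${!b}\cdot K'$ agrees with $b$ and has its residual in $L(s\cdot b)$. Since $K'$ receives nothing from $p$, it is empty at the receiver of $b$. So $K'\in\mathit{Rest}(s,b)$, and therefore $K\in\mathit{Rest}(s,b)$.

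**Sufficiency, bare case.** Each medium stores the view of its last event and attaches the view of each send to the message. It can thus compute the view that a next event would have. For a receive, it takes on each tape the longer of its own view and the attached one, and appends the event. The medium allows an event exactly when this view lies in $L(s_0)$.

Safety is Lemma 3.2. For fidelity, perform the missing events in the order of $\rho$. Their views are views of $h(\rho)$, so they are allowed.

**Sufficiency, ordered case.** The medium at $d$ stores its own tape $K_d$ and a known prefix $K_c$ of the tape of each $c\sqsubset d$. It may always send this knowledge on a side channel, or merge knowledge that it receives. It allows an event $e$ if there is a *witness*: a path $\pi$ from $s_0$ whose last interaction contains $e$, with

$$h(\pi)_d=K_d\,e\qquad\text{and}\qquad h(\pi)_c\le K_c\ \text{ for all }c\sqsubset d.$$

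For fidelity, perform the missing events in the order of $\rho$, propagating all knowledge before each one. The corresponding prefix of $\rho$ is a witness.

For safety, let $H$ be the history of an execution. It is closed. Let $R$ be the event that, for all $d$ and $j$, the $j$-th send of $H_d$, if there is one, comes first in the $j$-th ranking of $d$. It has positive probability. Let $\rho$ be the random run from $s_0$.

Fix $d$ with $H_d\ne\varepsilon$, and a witness $\pi$ for the last event of $H_d$. Let $\rho'$ be a second run from $s_0$ that shares only the rankings of ${\downarrow}d$. With positive probability, and independently of $\rho$ and $R$, the other rankings of $\rho'$ select the choices of $\pi$. When this and $R$ both hold, $\rho'$ begins with $\pi$, because $h(\pi){\restriction}{\downarrow}d\le H$. By Lemma 3.4, $H_d$ is then almost surely a prefix of $h(\rho)_d$. By independence, the same holds almost surely given $R$ alone. This is true for every $d$, so some run covers $H$.

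Finally, both membership in $L(s_0)$ and the existence of a witness are reachability questions in a finite graph of states and tape positions. ∎

## 4 Deciding Domain-Aware Multiparty Protocols

The sets $\mathit{Rest}(s,a)$ are rational relations, and equality of rational relations is undecidable [9]. Their natural automata are also ambiguous, because the choices of silent domains must be guessed. We therefore replace guessing by averaging.

For closed $H$, let $P(s,H)$ be the probability that a random run from $s$ covers $H$. Put $P(s,H)=0$ for other $H$. Then $P(s,H)>0$ iff $H\in L(s)$. By Lemma 2.3, a state with $m\ge1$ options satisfies

$$P(s,H)=\frac1m\sum_{a\,:\,H\text{ agrees with }a}P(s\cdot a,H/a).\tag{1}$$

**Lemma 4.1 (Possibility → Probability).** Let $G$ be noninterferent in a bare or ordered architecture. If $a,b$ are options of $s$ and $H\in\mathit{Rest}(s,a)$, then $P(s\cdot a,H)=P(s\cdot b,H)$.

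*Proof.* In the ordered case, apply Lemma 3.4 to $s\cdot a$ and $s\cdot b$ with $U=D\setminus{\uparrow}p$. The bare case is proved in Appendix A.3. ∎

**Weighted multitape automata.** Let $M$ be a direct product of $k$ free monoids. An *automaton of dimension $N$* consists of rational vectors $\alpha,\beta$ and an $N\times N$ matrix $A$ of rational linear combinations of letters. Its series is $\sum_j\alpha A^j\beta$. We use two known results.

- *Harju and Karhumäki [13]; see also [23].* The series is zero iff $\alpha A^j\beta=0$ for all $j<N$. Hence equality of such series is decidable. Indeed, $M$ embeds in an orderable group, so $\mathbb Q[M]$ embeds in a division ring. Over that ring, the first $N$ vectors $A^j\beta$ span all the others on the right.
- *Arvind, Chatterjee and Mukhopadhyay [3].* For each fixed $k$, equality is decidable in deterministic polynomial time.

Give each tape an end marker $\#_d$, and write $\#_X=\prod_{d\in X}\#_d$. For $B\subseteq D$ and an option $a$ of $s$, define

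$$F_{s,B}=\sum_{H\in L(s,B)}P(s,H)\;H\,\#_{D\setminus B},\qquad Z_{s,a,B}=\#_{\{q\}\setminus B}\;F_{s\cdot a,\,B\cup\{q\}}.$$

**Lemma 4.2 (Rationality).** Each $Z_{s,a,B}$ is the series of an automaton of dimension $O(2^k|G|)$, computable in time polynomial in that bound.

*Proof.* Call $(s,B)$ *quiet* if every interaction reachable from $s$ has both ends in $B$. In that case $F_{s,B}=\#_{D\setminus B}$. Otherwise $s$ has an owner $p$ and $m\ge 1$ options, and (1) gives

$$F_{s,B}=\frac1m\sum_aZ_{s,a,B}\quad\text{if }p\in B,\qquad\qquad F_{s,B}=\#_p\,F_{s,B\cup\{p\}}+\frac1m\sum_a{!a}\;Y_a\quad\text{if }p\notin B.$$

Here $Y_a=F_{s\cdot a,B}$ if $q\in B\cup\{p\}$, and $Y_a={?a}\,F_{s\cdot a,B}+Z_{s,a,B}$ otherwise.

Introduce auxiliary unknowns to split products of letters. The system takes the form $F=EF+AF+\beta$, where $A$ is linear in the letters, $\beta$ is rational, and $E$ collects the terms without a letter. Those terms come only from options with both ends in $B$, at pairs that are not quiet. So $E$ is nonnegative with row sums at most 1.

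From a pair that is not quiet, follow a shortest path to an interaction with an end outside $B$. This path follows entries of $E$ to a row whose sum is less than 1. All other rows are zero. Hence $I-E$ is invertible, and

$$F=\sum_j\big((I-E)^{-1}A\big)^j(I-E)^{-1}\beta.$$

Each $Z_{s,a,B}$ is an entry of $F$, possibly multiplied by one letter. ∎

**Theorem 4.3 (Decidability).** Implementability in bare and in ordered architectures is decidable. For each fixed number of domains it is decidable in polynomial time.

*Proof.* We claim that $G$ is noninterferent iff

$$Z_{s,a,{\uparrow}p}=Z_{s,b,{\uparrow}p}$$

for every state $s$ with owner $p$ and all options $a,b$. The support of $Z_{s,a,{\uparrow}p}$ is $\mathit{Rest}(s,a)$, followed by the markers $\#_{D\setminus{\uparrow}p}$. So the identities imply noninterference. The converse is Lemma 4.1. By Lemma 4.2 and the two cited results, the identities can be tested within the stated bounds. Theorem 3.5 completes the proof. ∎

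**Corollary 4.4.** It is decidable whether two implementable protocols over the same architecture have the same behaviors.

*Proof.* Let a fresh, isolated domain choose locally between them. The resulting protocol is noninterferent iff their behaviors coincide. ∎

**Lower Bounds.** The appeal to multitape automata cannot be avoided, and neither can unbounded data.

**Theorem 4.5.**

1. For each $n$, equivalence of deterministic $n$-tape automata reduces in polynomial time to implementability with $n+2$ domains, in both kinds of architecture.
2. There is a protocol, implementable in the bare architecture, for which every implementation needs $\Omega(m)$ bits of data on some run of length $O(m)$, for every $m$.

*Proof.* Normalize a deterministic automaton $\mathcal A$ so that it reads every input up to an end symbol on each tape, and then halts with a verdict. It suffices to remember which tapes are exhausted.

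Define a protocol $G_{\mathcal A}$ on domains $x_1,\dots,x_n,r$. A state reading tape $i$ is owned by $x_i$ and has one local option per symbol. A halting state with verdict $v$ continues with

$$(x_1\to r:\mathit{done})\cdots(x_n\to r:\mathit{done})\,(r\to r:v).$$

For the ordered architecture, take $x_i\prec r$ for all $i$.

This protocol is noninterferent. Consider a choice by $x_i$, and histories in which $x_i$ then stays silent. Every other $x_j$ can finish its input arbitrarily and send *done*, while $r$ cannot get past the receive from $x_i$. None of this depends on the option taken.

For 1, let a further isolated domain choose locally between $G_{\mathcal A}$ and $G_{\mathcal B}$. The result is noninterferent iff these two protocols have the same behaviors, that is, iff $\mathcal A$ and $\mathcal B$ give the same verdict on every input.

For 2, let $\mathcal A$ test two binary words for equality. For each $u\in\{0,1\}^m$, fidelity gives an execution with input $(u,u)$ and verdict *yes*. The domain $x_1$ receives nothing and sends one message. Suppose the executions for $u\ne u'$ attach the same datum to it. Exchanging the steps of $x_1$ gives the verdict *yes* on $(u',u)$, contrary to safety. So $2^m$ different data are needed. ∎

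The bare implementation of Theorem 3.5 attaches data linear in the length of the run, so its message size is optimal in the worst case up to a constant factor.

## 5 Related Work

For global types with sender-driven choice [19], Stutz [21] proved implementability decidable under a termination assumption. Li, Stutz, Wies and Zufferey gave a complete projection [16], and later treated specifications with infinite states and data [17]. In these works an implementation sends exactly what the specification prescribes. The routers of van den Heuvel and Pérez [14] decentralize mediums by adding messages between the participants concerned.

Additional data has been studied for message sequence charts. The closest work is that of Adsul, Mukund, Narayan Kumar and Narayanan [1]. They introduce closure under causal views, the kind of property expressed by Lemma 3.2, and decide it for regular languages of charts, whose channels are bounded. Our protocols need not be regular in that sense, and by Theorem 4.5 need not have finite-state implementations at all.

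Genest, Muscholl, Seidl and Zeitoun [11] show that local choice suffices for a deadlock-free implementation with finite data. Genest, Kuske and Muscholl [10] implement a larger class by nondeterministic machines that may deadlock. When choices have no single owner, realizability without additional data is undecidable [2, 18, 22].

Information flow type systems for sessions [6, 7] give sufficient conditions on processes. Our condition concerns protocols, and is exact. Sending one's entire causal past is a classical device, which van der Meyden [20] uses to define intransitive noninterference. The bare case of Theorem 3.5 is an asynchronous counterpart of his correspondence between security and access control. Our ordered implementation resembles secure multi-execution [8], in that each domain replays the protocol without the choices it cannot see.

The algebra in §4 is due to [13, 23, 3]. What is new here is the reduction to it, through Definition 3.1 and Lemma 4.1.

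## 6 Concluding Remarks

A multiparty protocol can do without a central medium exactly when it is noninterferent. This can be decided, although the mediums may need unbounded memory. In an ordered architecture, accessibility therefore has a precise information flow meaning: the protocols that can be run within it are those that respect it as a security policy.

Several questions remain open. We do not decide whether *finite* data suffices, and we do not give the exact complexity when the number of domains varies. We do not cover architectures that are neither bare nor ordered, non-tail recursion, or delegation. Finally, our mediums are transition systems. Typing them in the hybrid logic of [5] would require extending it at least with recursion and cyclic networks.

## A Appendix

### A.1 Proof of Lemma 3.2

Noninterference in the bare architecture gives the following two facts for every option $a$ of $s$.

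- **(R1)** If $X\in L(s)$ and $X_p$ is empty or begins with $!a$, then $X$ agrees with $a$.
- **(R2)** If $X$ agrees with $a$, then $X\in L(s)$ iff $X/a\in L(s\cdot a)$.

When $X_p\ne\varepsilon$, both follow from Lemma 2.3. When $X_p=\varepsilon$, both follow from $L(s,\{p\})=\mathit{Rest}(s,a)$.

Let $H$ be a nonempty causal history with all views in $L(s)$. Fix a causally minimal event $e_0$ and a path $\rho$ from $s$ covering its view. We argue by lexicographic induction on the number of events of $H$ and the length of $\rho$, for all $s$ at once.

Let $p$ own $s$. If $H_p\ne\varepsilon$, the view of its first event shows that this event is $!a$ for an option $a$. Otherwise let $a$ be the first interaction of $\rho$.

By (R1) and (R2), every view agrees with $a$ and has its residual in $L(s\cdot a)$. In particular, if $q\ne p$ and $H_q\ne\varepsilon$, then $H_q$ begins with $?a$ and $H_p$ with $!a$. So $H$ agrees with $a$.

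The residual $H/a$ is causal. Its views are residuals of views of $H$, because the deleted events have no causal predecessors other than $!a$. Either $H/a$ has fewer events than $H$, or it equals $H$ and the tail of $\rho$ covers the view of $e_0$. By induction $H/a\in L(s\cdot a)$, and so $H\in L(s)$. ∎

### A.2 Proof of Lemma 3.4

A random run is a finite Markov chain. So it is almost surely *fair*: either it ends in a final state, or from some point on it takes every reachable edge infinitely often. Fix an outcome in which both runs are fair.

We show that the tapes of each $d\in U$ agree, by induction along $\sqsubseteq$. Put $W={\downarrow}d\setminus\{d\}$. This set is downward closed, and the tapes in $W$ agree by induction.

Suppose that both tapes of $d$ begin with $w$, and that $\rho$ continues with the event $e$. By symmetry, it suffices to show that $\rho'$ also continues with $e$.

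Let $\pi a$ be the prefix of $\rho$ whose last interaction contains $e$, and let $\pi$ lead to $t$. Take any $K\in L(s)$ supported in $W$ with $K\ge h(\pi a){\restriction}W$. Write $(K,v)$ for $K$ with the word $v$ on tape $d$, and put

$$N(K)=\{e' : (K,we')\in L(s)\}.$$

*Claim.* If $e$ is a receive, then $N(K)=\{e\}$. If $e$ is a send, then $N(K)=\{\,!b: b\text{ is an option of }t\,\}$.

To see this, write $K=(h(\pi){\restriction}W)K_1$. By Lemma 3.3 for $W$, we have $K_1\in L(t)$. By Lemma 3.3 for ${\downarrow}d$, we have $e'\in N(K)$ iff $(K_1,e')\in L(t)$.

- If $e={?a}$, the owner of $t$ lies in $W$ and its tape in $K_1$ begins with $!a$. So $K_1$ falls under case (ii). By Lemma 2.3, $(K_1,e')\in L(t)$ exactly when $e'={?a}$.
- If $e$ is a send, then $d$ owns $t$, so $e'$ must be $!b$ for an option $b$. Conversely, $K_1\in L(t,{\uparrow}d)=\mathit{Rest}(t,b)$ for every option $b$, and hence $(K_1,{!b})\in L(t)$.

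This proves the claim. By hypothesis, $N(K)$ is unchanged if we replace $s$ by $s'$.

Suppose first that $\rho'$ has a further event at $d$. Apply the claim to both runs, taking for $K$ the restriction to $W$ of a sufficiently long prefix of $\rho$. Either the two events are the same receive, or both are sends chosen from the same set of options. In the second case they are chosen by the same ranking, since $w$ determines the number of the turn. So the events are equal.

Suppose instead that $\rho'$ has no further event at $d$. Take any sufficiently long prefix $\pi'$ of $\rho'$, leading to $t'$; if $\rho'$ is finite, take all of it. With $K=h(\pi'){\restriction}W$ we have $h(\pi'){\restriction}{\downarrow}d=(K,w)$, and the claim gives $(K,we)\in L(s')$. By Lemma 3.3, the history consisting of $e$ alone lies in $L(t')$. So an edge with an event at $d$ remains reachable from every late state of $\rho'$. This contradicts fairness. ∎

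### A.3 Proof of Lemma 4.1 in the Bare Case

For $H\in L(s)$ and a send $e$ of $H$ at a domain $d$, let $V_e$ be the view of $e$ with $e$ removed. Let $n_s(e)\ge1$ be the number of interactions $c$ with sender $d$ such that $V_e\cdot{!c}\in L(s)$. Put

$$Q(s,H)=\prod_{e\text{ a send of }H}\frac1{n_s(e)}\quad\text{for }H\in L(s),\qquad Q(s,H)=0\quad\text{otherwise.}$$

*Step 1: $Q$ satisfies (1).* If $H\notin L(s)$, both sides vanish by Lemma 2.3. So let $H\in L(s)$ agree with an option $a$, and let $e$ be a send of $H$ other than the first event of the owner $p$.

Each history $V_e\cdot{!c}$ agrees with $a$. Indeed, if $e$ is at $p$, then $V_e$ contains $!a$. If $e$ is at $q\ne p$, then $V_e$ contains both $!a$ and $?a$. Otherwise the tapes $p$ and $q$ are those of a closed prefix of $H$. The residual of $V_e$ is the corresponding history in $H/a$. By (R2), $n_s(e)=n_{s\cdot a}(e)$.

If $H_p=\varepsilon$, then $H$ agrees with all $m$ options by (R1), and every term of the sum in (1) equals $Q(s,H)$. Otherwise $H$ agrees with exactly one option, and the first event of $p$ contributes the factor $1/m$. In both cases (1) holds.

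*Step 2: $P=Q$.* The two functions agree when $H$ is empty and when $H\notin L(s)$. Suppose they differ somewhere. Take $H$ with the fewest events for which they differ, and a state $s$ that maximizes $|P(s,H)-Q(s,H)|$. Then $H\in L(s)$ and $H$ is nonempty.

If the owner of $s$ had a nonempty tape, (1) would give a smaller counterexample. So its tape is empty, and (1) expresses the difference at $s$ as the average of the differences at its successors. Hence every successor is also a maximizer.

Now follow a path covering $H$. Since $H$ is closed and nonempty, this path reaches a state whose owner has a nonempty tape in $H$. The first such state is a maximizer, a contradiction.

*Step 3: conclusion.* Let $H\in\mathit{Rest}(s,a)=\mathit{Rest}(s,b)$. Then $H$ agrees with both $a$ and $b$ in case (iii). Step 1 gives $Q(s\cdot a,H)=Q(s,H)=Q(s\cdot b,H)$, and Step 2 gives the same equality for $P$. ∎
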